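\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Harder--Narasimhan strata and Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every period domain over a finite field, and more generally every Harder--Narasimhan stratum of a flag variety, can be cut equivariantly into finitely many affine space bundles over Deligne--Lusztig varieties. The reductive group and the cocharacter are arbitrary. The pieces are explicit and constructible. They belong to a one-parameter family of decompositions which joins the Deligne--Lusztig stratification to a refinement of the Harder--Narasimhan stratification. As an application, we obtain a criterion for a Deligne--Lusztig variety to be stably rational.
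\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to relate the two standard generalizations of Drinfeld's half space over a finite field: Deligne--Lusztig varieties and period domains. Recall that the half space is the complement in $\mathbb{P}^{n-1}$ of all the $\Fq$-rational hyperplanes.

Let $G$ be a connected reductive group over $\Fq$ with Frobenius endomorphism $\sigma$. Deligne and Lusztig \cite{DL} stratified the flag variety of $G$ by the relative position of a flag and its image under $\sigma$. The strata $X(w)$ are indexed by the Weyl group, and their cohomology underlies the representation theory of the finite group $G^\sigma=G(\Fq)$. The half space is the stratum attached to the standard $n$-cycle in $\GL_n$.

Period domains over finite fields were introduced by Rapoport \cite{Rap} and are treated at length in \cite{DOR}. Here one fixes a cocharacter $\mu$, regards the points of the flag variety $\Fl=G/P_\mu$ as filtrations, and compares them with all rational parabolic subgroups at once. This gives the Harder--Narasimhan stratification of $\Fl$. Its open stratum $\Fl^{ss}$ is the period domain. The half space arises for $\mu=(1,0,\dots,0)$. The Euler--Poincar\'e characteristic of $\Fl^{ss}$ was found by Kottwitz and Rapoport (see \cite{Rap,DOR}), and its individual cohomology groups by Orlik \cite{Orl}. Both computations proceed by removing the unstable locus.

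It is natural to ask whether the two theories are geometrically related beyond their common example. Orlik and Rapoport \cite{OR} ruled out the simplest relation: the half space is essentially the only period domain which is a Deligne--Lusztig variety. This leaves open whether period domains can be \emph{assembled} from Deligne--Lusztig varieties. We prove that they always can, once affine space bundles are allowed.

\subsection{Main results}

Let $V$ be the real span of the cocharacters of a maximal torus, let $W$ be the Weyl group, and let $P_x$ be the parabolic subgroup attached to $x\in V$. Fix $\mu\in V$ and a real number $0<c<1$. For $w\in W$ put
\[
\xi_w=(1-c\,w\sigma)^{-1}\mu,\qquad \nu_w=w\sigma(\xi_w),\qquad
\Fl_w=\{gP_\mu \mid g^{-1}\sigma(g)\in P_{\nu_w}\dot w\}\subseteq \Fl .
\]
Our first result says that these subsets partition the flag variety and describes their geometry.

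\begin{thmm}[Theorem \ref{thm:dec}]
The following hold:
\begin{enumerate}[label=\alph*),font=\textnormal,noitemsep]
\item The sets $\Fl_w$ are $G^\sigma$-stable and cover $\Fl$. Two of them coincide if the vectors $\xi_w$ are conjugate under the stabilizer $W_\mu$, and are disjoint otherwise.
\item Each $\Fl_w$ is the image of an equivariant monomorphism $Y\to\Fl$, where $Y$ is an affine space bundle over a Deligne--Lusztig variety in $G/P_{\xi_w}$. The rank of the bundle is the number of roots $\alpha$ with $\alpha(\xi_w)\ge0>\alpha(\mu)$.
\item Exactly one of these monomorphisms is an open immersion.
\end{enumerate}
\end{thmm}

If $\mu$ is regular dominant and $c$ is small, then $\Fl_w=X(w)$. The decomposition changes at finitely many values of $c$. Our second result describes the other end of the interval. Let $\eta_w$ be the average of the vectors $(w\sigma)^n\mu$ over one period.

\begin{thmm}[Theorem \ref{thm:HN}]
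For $c$ sufficiently close to $1$, the set $\Fl_w$ is independent of $c$ and lies in the Harder--Narasimhan stratum of type $\eta_w$. In particular,
\[
\Fl^{ss}=\bigcup_{w\,:\ \eta_w\ \mathrm{central}}\Fl_w .
\]
Thus there is a $G^\sigma$-equivariant bijective monomorphism onto the period domain from a finite disjoint union of affine space bundles over Deligne--Lusztig varieties.
\end{thmm}

For $\GL_n$, the pieces are indexed by multisets of primitive necklaces, and the Harder--Narasimhan slopes are the means of the necklaces. For instance, the period domain in $\mathrm{Gr}(2,5)$ has two pieces: a six-dimensional Deligne--Lusztig variety, and an $\A^1$-bundle over a Coxeter variety (Example \ref{exa:25}). In general, Theorem B writes the equivariant Euler--Poincar\'e characteristic of each stratum, with its Frobenius action, as a sum of Tate twists of those of Deligne--Lusztig varieties. All coefficients in this sum are $+1$ (Corollary \ref{cor:coh}).

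\subsection{Stably rational Deligne--Lusztig varieties}

The open piece in Theorem A also gives information in the opposite direction. Let $w_0$ be the longest element of $W$.

\begin{thmm}[Theorem \ref{thm:rat}]
Let $x\in W$. Suppose that there is a regular dominant $\lambda\in V$ such that $\sigma\lambda-x^{-1}\lambda$ is regular dominant. Then an affine space bundle of rank $\ell(w_0)-\ell(x)$ over $X(x)$ embeds equivariantly as an open subset of the full flag variety. In particular, $X(x)$ is stably rational.
\end{thmm}

The hypothesis resembles the affineness criterion of \cite[\S9]{DL} with $q$ replaced by $1$.

\subsection{Method and earlier work}

We attach to every $F\in\Fl$ the unique filtration $\Lambda$ satisfying
\[
\Lambda=F+c\,\sigma(\Lambda),
\]
where the sum is taken in the vectorial building of $G$. We then record the relative position of $F$ and $\sigma(\Lambda)$.

Several ingredients come from earlier work. The addition of filtrations, its metric properties, and the view of Harder--Narasimhan filtrations as nearest point projections are developed by Cornut \cite{Cor}. Kapovich, Leeb and Millson \cite{KLM} related semistability of weighted configurations to fixed points of compositions of such translations. For $c=1$, our equation is a finite field analogue of the one defining strongly divisible lattices \cite{Laf}. Inserting a factor $c<1$ and letting it tend to $1$ is the usual vanishing discount device for nonexpansive maps. Finally, refining a flag repeatedly by its Frobenius translate is the construction of B\'edard and Lusztig \cite{Bed,Lus}, which our equation imitates when $c$ is small. The decompositions for general $c$, and their relation to the Harder--Narasimhan stratification, appear to be new.

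We point out one limitation. The pieces $\Fl_w$ are constructible, and the monomorphisms in Theorem A are piecewise isomorphisms onto their images. We do not prove that every piece is locally closed. For this reason we speak of a decomposition rather than a stratification.

\section{Preliminaries}

In this section we fix notation, collect the properties of the vectorial building that we need, and recall the two kinds of varieties to be compared.

\subsection{Parabolic subgroups}

We work over $k=\overline{\mathbb F}_q$ and identify varieties with their sets of $k$-points. Fix a $\sigma$-stable maximal torus $T$ inside a $\sigma$-stable Borel subgroup $B$. Let $R$ be the root system, $U_\alpha$ the root subgroups, and $V=X_*(T)\otimes\mathbb R$. We choose a representative $\dot w$ of each $w\in W$.

The Frobenius acts on $V$ as $q$ times an automorphism of finite order $\delta$. We denote this automorphism by $\sigma$ as well. It preserves the dominant chamber and normalizes $W$. Fix a scalar product on $V$ invariant under $W$ and $\sigma$.

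For $x\in V$, let $P_x$ be generated by $T$ and the $U_\alpha$ with $\alpha(x)\ge0$. Let $L_x$ be its Levi factor containing $T$, and $W_x$ the stabilizer of $x$ in $W$. We have $\sigma(P_x)=P_{\sigma x}$. We will use the standard description of the intersection of two such parabolics. It is smooth, and
\begin{equation}\label{eq:int}
P_x\cap P_y=U_{x,y}\rtimes(L_x\cap L_y).
\end{equation}
Here $U_{x,y}$ is the product, in any order, of the $U_\alpha$ for which $\alpha(x)$ and $\alpha(y)$ are nonnegative and not both zero. Consequently, the orbit of the base point in $G/P_x\times G/P_y$ is a locally closed subvariety
\[
\Orb(x,y)\cong G/(P_x\cap P_y).
\]

\subsection{The vectorial building}

Let $\B$ be the disjoint union of the sets $G/P_x$ over all dominant $x\in V$. We call its elements \emph{filtrations}, and $x$ the \emph{type} of a point of $G/P_x$. We embed $V$ in $\B$ by sending $ux$, for $u\in W$ and $x$ dominant, to $\dot uP_x$. The stabilizer of any $x\in V$ is then $P_x$, so that $Gx=G/P_x$. The $G$-translates of $V$ are the \emph{apartments}, and the translates of the closed dominant chamber are the \emph{chambers}. For $\GL_n$, a point of $\B$ is a decreasing $\mathbb R$-filtration of $k^n$.

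By the Bruhat decomposition, any two chambers lie in a common apartment. Moreover, two pairs of points of $V$ are conjugate under $G$ if and only if they are conjugate under $W$. By \eqref{eq:int}, we have $P_x\cap P_y\subseteq P_{x+y}$. Hence the formulas
\[
gx+gy=g(x+y),\qquad t\cdot gx=g(tx)\quad(t\ge0),\qquad
\langle gx,gy\rangle=\langle x,y\rangle,\qquad d(gx,gy)=|x-y|
\]
give well-defined operations on $\B$. The Frobenius acts by $\sigma(gx)=\sigma(g)\,\sigma x$ and respects all of them.

The next lemma is known (see \cite{Cor}). We include the short proof.

\begin{lem}\label{lem:build}
Let $F,H,\Lambda,\Lambda'\in\B$. Then:
\begin{enumerate}[label=\alph*),font=\textnormal,noitemsep]
\item $d$ is a complete metric on $\B$.
\item $d(F+\Lambda,F+\Lambda')\le d(\Lambda,\Lambda')$.
\item $\langle F+\Lambda,H\rangle\ge\langle F,H\rangle+\langle\Lambda,H\rangle$.
\end{enumerate}
\end{lem}

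\begin{proof}
Let $C\subset V$ be a chamber and $B_C$ the Borel subgroup fixing it. Every point of $\B$ has the form $bx$ with $b\in B_C$ and a unique $x\in V$. Set $r_C(bx)=x$. The map $r_C$ fixes $V$, preserves norms, and is isometric on each chamber. A segment in an apartment is a finite union of subsegments, each contained in a chamber. Therefore
\begin{equation}\label{eq:retr}
|r_C\Lambda-r_C\Lambda'|\le d(\Lambda,\Lambda').
\end{equation}
For $x,y\in V$ we get $|x-y|\le|x-r_CH|+|r_CH-y|\le d(x,H)+d(H,y)$. This is the triangle inequality.

The same subdivision shows that the type map does not increase distances. Thus the types of a Cauchy sequence $(\Lambda_n)$ converge to some dominant $x$. Let $\Lambda_n'$ be the point of type $x$ in a chamber containing $\Lambda_n$. Then $d(\Lambda_n,\Lambda_n')\to0$. Distances between points of type $x$ lie in the finite set $\{|x-ux|\mid u\in W\}$, so the Cauchy sequence $(\Lambda_n')$ is eventually constant. This proves a).

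If $\Lambda$ and $\Lambda'$ lie in one chamber, choose an apartment containing that chamber and $F$. Adding $F$ is a translation of this apartment, so equality holds in b). The general case follows by subdividing a segment from $\Lambda$ to $\Lambda'$.

For c), we may assume that $F,\Lambda\in V$. Choose a chamber $C\subset V$ containing $F+\Lambda$. Since $B_C$ fixes this point,
\[
\langle F+\Lambda,H\rangle=\langle F+\Lambda,r_CH\rangle=\langle F,r_CH\rangle+\langle\Lambda,r_CH\rangle .
\]
By \eqref{eq:retr} and the preservation of norms, $\langle x,r_CH\rangle\ge\langle x,H\rangle$ for all $x\in V$.
\end{proof}

\subsection{Deligne--Lusztig varieties}

Let $\xi\in V$ and $\nu\in W\sigma\xi$. The Frobenius is a morphism $G\xi\to G\nu$ with zero differential.

\begin{defi}
The \emph{Deligne--Lusztig variety} attached to $(\xi,\nu)$ is
\[
X(\xi,\nu)=\{\Lambda\in G/P_\xi\mid(\Lambda,\sigma\Lambda)\in\Orb(\xi,\nu)\}.
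\]
If $\xi$ is regular dominant and $\nu=x\sigma\xi$, this is the classical variety $X(x)=\{gB\mid g^{-1}\sigma(g)\in B\dot xB\}$.
\end{defi}

The group $G^\sigma$ acts on $X(\xi,\nu)$, which is non-empty by Lang's theorem. The graph of $\sigma$ is transverse to $\Orb(\xi,\nu)$, because $d\sigma=0$ and the orbit is smooth over the second factor. Hence $X(\xi,\nu)$ is smooth of pure dimension
\begin{equation}\label{eq:dimX}
\dim P_\nu/(P_\xi\cap P_\nu)=\#\{\alpha\in R\mid\alpha(\nu)\ge0>\alpha(\xi)\}.
\end{equation}

We write $[Z]=\sum_i(-1)^iH^i_c(Z,\overline{\mathbb Q}_\ell)$, with $\ell\nmid q$. The virtual $G^\sigma$-module $R_x=[X(x)]$ depends only on the $\sigma$-conjugacy class of $x$ \cite[Theorem 1.6]{DL}.

\subsection{Harder--Narasimhan strata}

Fix $\mu\in V$ for the rest of the paper, and let $\Fl=G\mu=G/P_\mu$. The \emph{Harder--Narasimhan filtration} of $F\in\Fl$ is the point of the rational building $\B^\sigma$ nearest to $F$. Equivalently, it is the unique minimizer of
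\begin{equation}\label{eq:energy}
H\longmapsto\tfrac12|H|^2-\langle F,H\rangle,\qquad H\in\B^\sigma .
\end{equation}
For $\GL_n$, this is the usual filtration by rational subspaces, indexed by its slopes. See \cite{DOR,Cor}. The points whose Harder--Narasimhan filtration has type $\theta$ form a locally closed subvariety $\Fl^\theta$.

Call $x\in V$ \emph{central} if all roots vanish on it. A point $F$ is \emph{semistable} if $\langle F,H\rangle\le0$ for every $H\in\B^\sigma$ orthogonal to the central vectors. By \eqref{eq:energy}, this happens exactly when its Harder--Narasimhan filtration is central. The semistable points form the \emph{period domain} $\Fl^{ss}$.

\section{The decomposition}

In this section we fix $0<c<1$, construct the pieces, and prove Theorem A. We then examine how the pieces depend on $c$.

\subsection{The fixed filtration}

\begin{prop}\label{prop:fix}
For every $F\in\Fl$ there is a unique $\Lambda=\Lambda_c(F)\in\B$ such that
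\begin{equation}\label{eq:fix}
\Lambda=F+c\,\sigma\Lambda .
\end{equation}
The map $F\mapsto\Lambda_c(F)$ is $G^\sigma$-equivariant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:build}.b), the map $\Lambda\mapsto F+c\,\sigma\Lambda$ is Lipschitz with constant $c<1$. By Lemma \ref{lem:build}.a), it has a unique fixed point. Equivariance follows from uniqueness.
\end{proof}

We next list the possible relative positions of $F$, $\Lambda$ and $\sigma\Lambda$. Since $w\sigma$ is an isometry of $V$, the operator $1-c\,w\sigma$ is invertible.

\begin{defi}
For $w\in W$, set $\xi_w=(1-c\,w\sigma)^{-1}\mu$ and $\nu_w=w\sigma\xi_w$. Let $\Xi=\{\xi_w\mid w\in W\}$. To $\xi\in\Xi$ we attach the vector $\nu=\nu(\xi)$ determined by
\begin{equation}\label{eq:lin}
\xi=\mu+c\,\nu .
\end{equation}
\end{defi}

Thus $\nu(\xi_w)=\nu_w$, and $\Xi$ consists precisely of the vectors $\xi$ with $(\xi-\mu)/c\in W\sigma\xi$. In particular, $W_\mu$ acts on $\Xi$.

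\begin{lem}\label{lem:type}
Let $F\in\Fl$ and $\Lambda=\Lambda_c(F)$. There is a vector $\xi\in\Xi$, unique up to $W_\mu$, such that
\[
(F,\Lambda,\sigma\Lambda)\in G\cdot(\mu,\xi,\nu(\xi)).
\]
\end{lem}

\begin{proof}
Choose an apartment containing $F$ and $\sigma\Lambda$, and write $(F,\sigma\Lambda)=g(\mu,\nu)$ with $\nu\in V$. The vector $\nu$ is unique up to $W_\mu$. By \eqref{eq:fix}, we have $\Lambda=g\xi$ with $\xi=\mu+c\nu$. Then $g\nu=\sigma\Lambda=\sigma(g)\,\sigma\xi$. Hence $\nu\in W\sigma\xi$, and so $\xi\in\Xi$.
\end{proof}

\subsection{The affine space bundles}

Let $\xi\in\Xi$ and $\nu=\nu(\xi)$. By \eqref{eq:int} and \eqref{eq:lin}, we have $P_\mu\cap P_\nu\subseteq P_\xi\cap P_\nu$. This gives a morphism
\[
p\colon\Orb(\mu,\nu)\to\Orb(\xi,\nu),\qquad(F,\Lambda')\mapsto(F+c\Lambda',\Lambda').
\]
Set
\[
S_\xi=\{\alpha\in R\mid\alpha(\xi)\ge0>\alpha(\mu)\},\qquad N_\xi=|S_\xi| .
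\]
By an \emph{affine space bundle} we mean a Zariski locally trivial fibration whose fibre is an affine space.

\begin{lem}\label{lem:bundle}
The morphism $p$ is an affine space bundle of rank $N_\xi$.
\end{lem}

\begin{proof}
Let $K=P_\xi\cap P_\nu$. Then $p$ is the bundle associated to $G\to G/K$ with fibre the orbit $K\mu\subseteq G/P_\mu$.

By \eqref{eq:lin}, a root vanishing on $\xi$ and $\nu$ vanishes on $\mu$. So $L_\xi\cap L_\nu$ fixes $\mu$, and \eqref{eq:int} gives $K\mu=U_{\xi,\nu}\,\mu$. If $\alpha\in S_\xi$, then $c\,\alpha(\nu)=\alpha(\xi)-\alpha(\mu)>0$. Hence $S_\xi$ is exactly the set of roots of $U_{\xi,\nu}$ which are not roots of $P_\mu$. Ordering these roots first, we find
\[
K\mu=\Big(\prod_{\alpha\in S_\xi}U_\alpha\Big)\mu .
\]
The product is a closed subgroup of the unipotent radical opposite to $P_\mu$, and this radical embeds in $G/P_\mu$. Thus $K\mu\cong\A^{N_\xi}$.

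It remains to find local sections of $G\to G/K$. Choose $t>0$ such that every root vanishing on $\zeta=\xi+t\nu$ vanishes on both $\xi$ and $\nu$. Then $K\subseteq P_\zeta$, and the two groups have the same Levi factor. So $P_\zeta\cong U'\times K$ as a variety, where $U'$ is the product of the root subgroups of $P_\zeta$ not contained in $K$. If $U^-$ is the unipotent radical opposite to $P_\zeta$, then multiplication $U^-\times U'\times K\to G$ is an open immersion. Its $G$-translates give the required sections.
\end{proof}

\begin{defi}
Let $X_\xi=X(\xi,\nu)$. It maps to $\Orb(\xi,\nu)$ by $\Lambda\mapsto(\Lambda,\sigma\Lambda)$. Define
\[
Y_\xi=X_\xi\times_{\Orb(\xi,\nu)}\Orb(\mu,\nu).
\]
We write its points as pairs $(F,\Lambda)$, and let $j_\xi\colon Y_\xi\to\Fl$ be the projection $(F,\Lambda)\mapsto F$.
\end{defi}

\subsection{The decomposition theorem}

\begin{thm}\label{thm:dec}
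The following hold:
\begin{enumerate}[label=\alph*),font=\textnormal,noitemsep]
\item The projection $Y_\xi\to X_\xi$ is a $G^\sigma$-equivariant affine space bundle of rank $N_\xi$. The variety $Y_\xi$ is smooth of pure dimension $\#\{\alpha\in R\mid\alpha(\nu)\ge0>\alpha(\mu)\}$.
\item The morphism
\[
j=\bigsqcup j_\xi\colon\bigsqcup_{\xi\in\Xi/W_\mu}Y_\xi\longrightarrow\Fl
\]
is a $G^\sigma$-equivariant bijective monomorphism.
\item The image of $j_{\xi_w}$ is $\Fl_w=\{g\mu\mid g^{-1}\sigma(g)\in P_{\nu_w}\dot w\}$. For $g$ as in this formula, $\Lambda_c(g\mu)=g\xi_w$.
\item There is exactly one class $\xi\in\Xi/W_\mu$ with $\dim Y_\xi=\dim\Fl$. For this class, $j_\xi$ is an open immersion.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement of a) is Lemma \ref{lem:bundle}, after base change. By \eqref{eq:lin}, the set $\{\alpha\mid\alpha(\nu)\ge0>\alpha(\mu)\}$ is the disjoint union of $S_\xi$ and the set in \eqref{eq:dimX}. This gives the dimension.

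A pair $(F,\Lambda)$ lies in $Y_\xi$ if and only if $(F,\Lambda,\sigma\Lambda)\in G\cdot(\mu,\xi,\nu)$. Such a pair satisfies \eqref{eq:fix}, so $\Lambda=\Lambda_c(F)$. Therefore $j$ is bijective, by Proposition \ref{prop:fix} and Lemma \ref{lem:type}.

Next we show that $j_\xi$ is unramified. Let $v$ be a tangent vector to $Y_\xi$ killed by $dj_\xi$. Since $d\sigma=0$, its image under $(F,\Lambda)\mapsto(F,\sigma\Lambda)$ vanishes in $G/P_\mu\times G/P_\nu$. Hence it vanishes in the subvariety $\Orb(\mu,\nu)$. As $\Lambda$ is a component of $p(F,\sigma\Lambda)$, the $\Lambda$-component of $v$ vanishes too, and $v=0$. The diagonal of $j$ is thus an open immersion which is surjective on closed points. So $j$ is a monomorphism, and b) is proved.

For c), let $\xi=\xi_w$. The pair $(g\mu,g\xi)$ satisfies $(g\mu,g\xi,\sigma(g\xi))=g(\mu,\xi,\nu)$ if and only if $\sigma(g)\,\sigma\xi=g\dot w\,\sigma\xi$. This says that $g^{-1}\sigma(g)\in\dot wP_{\sigma\xi}=P_\nu\dot w$. Every point of $Y_\xi$ arises from such a $g$.

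Finally, $j$ is surjective, so some $Y_\xi$ has dimension $\dim\Fl$. For this $\xi$, the map $j_\xi$ is unramified between smooth varieties of the same pure dimension. It is therefore an \'etale monomorphism, that is, an open immersion. Uniqueness follows from the irreducibility of $\Fl$.
\end{proof}

\begin{rem}
A monomorphism of varieties is an isomorphism over a dense open subset of the closure of its image. By induction on dimension, $\Fl$ has a finite $G^\sigma$-stable partition into locally closed subvarieties over each of which $j$ is an isomorphism.
\end{rem}

\subsection{Dependence on the parameter}

For each $w\in W$ and $\alpha\in R$, the function
\begin{equation}\label{eq:series}
c\longmapsto\alpha(\xi_w)=\sum_{n\ge0}c^n\,\alpha\big((w\sigma)^n\mu\big)
\end{equation}
is rational, with no poles in $(0,1)$. Call $c$ \emph{generic} if it is not a zero of any of these functions, apart from those that vanish identically. All but finitely many $c$ are generic.

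\begin{prop}\label{prop:gen}
The following hold:
\begin{enumerate}[label=\alph*),font=\textnormal,noitemsep]
\item The groups $P_{\xi_w}$ and $P_{\nu_w}$, and hence the set $\Fl_w$, are constant on every interval of generic parameters.
\item If $c$ is generic and $\xi=\xi_w$, then $W_\xi=W_{\nu(\xi)}\subseteq W_\mu$. Moreover, $\xi_{w'}=\xi$ if and only if $w'\in W_\xi w$, and then $\xi_{w'}=\xi_w$ for all values of $c$.
\item If $\mu$ is regular and $c$ is generic, the pieces are indexed by $W$. We have $X_{\xi_w}\cong X(u^{-1}w\sigma(u))$, where $u^{-1}\xi_w$ is dominant.
\item If $\mu$ is regular dominant and $c$ is sufficiently small, then $\Fl_w=X(w)$ for all $w$.
\end{enumerate}
\end{prop}

\begin{proof}
The signs of the numbers $\alpha(\xi_w)$ are constant on an interval of generic parameters. Since $w\sigma$ permutes the roots, so are the signs of the $\alpha(\nu_w)$. This proves a).

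For generic $c$, formula \eqref{eq:series} shows that a root vanishes on $\xi_w$ if and only if it vanishes on every $(w\sigma)^n\mu$. Since $w\sigma$ has finite order, this set of roots is $w\sigma$-stable. Hence $W_\xi=W_\nu\subseteq W_\mu$, and this group fixes $\nu_w$ for every value of the parameter. The equality $\xi_{w'}=\xi$ is equivalent to $w'\sigma\xi=\nu$, that is, to $w'\in W_\nu w$. This proves b).

If $\mu$ is regular, then b) shows that the $\xi_w$ are regular and distinct. With $\lambda=u^{-1}\xi_w$, the pair $(\xi_w,\nu_w)$ is conjugate to $(\lambda,u^{-1}w\sigma(u)\,\sigma\lambda)$, which gives c).

In d), the vector $\xi_w$ is close to $\mu$ and hence regular dominant. So $X_{\xi_w}=X(w)$ and $N_{\xi_w}=0$. The filtrations $F$ and $\Lambda_c(F)$ have the same stabilizer, so $j_{\xi_w}$ is the inclusion of $X(w)$.
\end{proof}

\section{Harder--Narasimhan strata}

In this section we let $c$ tend to $1$. Fix $c_0<1$ such that every $c\in(c_0,1)$ is generic.

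\subsection{The limit of the fixed filtration}

Let $\eta_w$ be the orthogonal projection of $\mu$ onto the fixed space of $w\sigma$. This is the average of the $(w\sigma)^n\mu$ over one period. Decomposing $V$ into the fixed space and its orthogonal complement, we see that
\begin{equation}\label{eq:abel}
\lim_{c\to1}(1-c)\,\xi_w=\lim_{c\to1}(1-c)\,\nu_w=\eta_w,\qquad\langle\mu,\eta_w\rangle=|\eta_w|^2 .
\end{equation}

\begin{thm}\label{thm:HN}
Let $c\in(c_0,1)$ and $F\in\Fl_w$. The Harder--Narasimhan filtration of $F$ is
\[
H=\lim_{c'\to1}(1-c')\,\Lambda_{c'}(F),
\]
and it is conjugate to $\eta_w$. Consequently, $j$ restricts to a $G^\sigma$-equivariant bijective monomorphism
\[
\bigsqcup_{\xi_w\in\Xi/W_\mu\,:\ \eta_w\in W\theta}Y_{\xi_w}\longrightarrow\Fl^\theta
\]
for every $\theta$. The period domain is the union of the $\Fl_w$ for which $\eta_w$ is central.
\end{thm}

\begin{proof}
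Write $F=g\mu$ with $g^{-1}\sigma(g)\in P_{\nu_w}\dot w$. By Proposition \ref{prop:gen}.a), the same $g$ satisfies this condition for every $c\in(c_0,1)$. By Theorem \ref{thm:dec}.c), for all such $c$ we have
\[
\Lambda_c(F)=g\xi_w,\qquad\sigma\Lambda_c(F)=g\nu_w .
\]
Multiply both equations by $1-c$ and apply \eqref{eq:abel}. The limit $H=g\eta_w$ exists, and it satisfies $\sigma H=H$ and $\langle F,H\rangle=|H|^2$.

Now let $H'\in\B^\sigma$ and write $\Lambda=\Lambda_c(F)$. Since $H'$ is rational, $\langle\sigma\Lambda,H'\rangle=\langle\Lambda,H'\rangle$. Lemma \ref{lem:build}.c) and \eqref{eq:fix} therefore give
\[
\langle\Lambda,H'\rangle\ge\langle F,H'\rangle+c\,\langle\Lambda,H'\rangle .
\]
Thus $\langle F,H'\rangle\le\langle(1-c)\Lambda,H'\rangle$. In the limit, $\langle F,H'\rangle\le\langle H,H'\rangle$. It follows that
\[
\tfrac12|H'|^2-\langle F,H'\rangle\ \ge\ \tfrac12|H'|^2-\langle H,H'\rangle\ =\ \tfrac12d(H,H')^2-\tfrac12|H|^2 .
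\]
At $H'=H$ the left-hand side equals $-\frac12|H|^2$. So $H$ is the unique minimizer of \eqref{eq:energy}. The remaining assertions follow from Theorem \ref{thm:dec}.
\end{proof}

Every $Y_\xi$ is non-empty. Hence the types occurring in the Harder--Narasimhan stratification are exactly the dominant conjugates of the $\eta_w$. Together with Theorem \ref{thm:dec}.d), we also obtain the following.

\begin{cor}
Every non-empty period domain contains a dense $G^\sigma$-stable open subset which is an affine space bundle over a Deligne--Lusztig variety.
\end{cor}

\subsection{Cohomology}

All the varieties and morphisms above are defined over $\mathbb F_{q^\delta}$. The corresponding Frobenius $\sigma^\delta$ commutes with $G^\sigma$.

\begin{cor}\label{cor:coh}
Let $c\in(c_0,1)$. In the Grothendieck group of $G^\sigma\times\langle\sigma^\delta\rangle$-modules,
\[
[\Fl^\theta]=\sum_{\xi_w\in\Xi/W_\mu\,:\ \eta_w\in W\theta}[X_{\xi_w}](-N_{\xi_w}).
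\]
As virtual $G^\sigma$-modules,
\[
[\Fl^\theta]=\frac1{|W_\mu|}\sum_{w\in W\,:\ \eta_w\in W\theta}R_w .
\]
\end{cor}

\begin{proof}
For $h\in G^\sigma$ and $n\ge1$, the morphism in Theorem \ref{thm:HN} induces a bijection on the fixed points of $h\sigma^{\delta n}$. By the trace formula, its source and target have the same class. Since $[Y_\xi]=[X_\xi](-N_\xi)$, the first formula follows.

For the second, let $\xi=\xi_w$. Choose $u\in W$ with $\lambda=u^{-1}\xi$ dominant, and put $x=u^{-1}w\sigma(u)$. By Proposition \ref{prop:gen}.b), we have $xW_{\sigma\lambda}x^{-1}=W_\lambda$. So
\[
P_\lambda\dot xP_{\sigma\lambda}=\bigsqcup_{v\in W_\lambda}B\dot v\dot xB .
\]
The preimage of $X_\xi$ under $G/B\to G/P_\lambda$ is therefore $\bigsqcup_{v\in W_\lambda}X(vx)$. The higher direct images of the constant sheaf under this fibration are equivariantly constant and live in even degrees. Their total rank is $|W_\lambda|$. Hence
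\[
|W_\xi|\cdot[X_\xi]=\sum_{v\in W_\lambda}R_{vx}=\sum_{w'\in W_\xi w}R_{w'} .
\]
By Proposition \ref{prop:gen}.b), the last sum runs over all $w'$ with $\xi_{w'}=\xi$, and $\eta_{w'}=\eta_w$ for these. The $W_\mu$-orbit of $\xi$ has $|W_\mu|/|W_\xi|$ elements. Summing over the orbits gives the result.
\end{proof}

\section{Applications and examples}

\subsection{Stable rationality}

\begin{thm}\label{thm:rat}
Let $x\in W$, and suppose that $\lambda$ and $\sigma\lambda-x^{-1}\lambda$ are both regular dominant for some $\lambda\in V$. Then there are an equivariant affine space bundle $Y\to X(x)$ of rank $N=\ell(w_0)-\ell(x)$ and a $G^\sigma$-equivariant open immersion $Y\hookrightarrow G/B$. In particular, $X(x)\times\A^N$ is rational.
\end{thm}

\begin{proof}
Choose $c<1$ so close to $1$ that $\kappa=c\,\sigma\lambda-x^{-1}\lambda$ is regular dominant. We apply Theorem \ref{thm:dec} to
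\[
\mu=\lambda-c\,x\sigma\lambda=-x\kappa .
\]
This vector is regular, so $\Fl\cong G/B$. We have $\xi_x=\lambda$ and $\nu_x=x\sigma\lambda$, and hence $X_{\xi_x}=X(x)$.

If $\alpha(\nu_x)\ge0$, then $x^{-1}\alpha$ is a positive root, so $\alpha(\mu)=-(x^{-1}\alpha)(\kappa)<0$. By Theorem \ref{thm:dec}.a), the variety $Y=Y_{\xi_x}$ has dimension $\ell(w_0)$. By Theorem \ref{thm:dec}.d), it is open in $G/B$. The rank of the bundle is $\dim Y-\dim X(x)=N$.
\end{proof}

\begin{exa}
Let $G=\GL_n$, so that $(x^{-1}\lambda)_i=\lambda_{x(i)}$. The hypothesis asks for a strictly decreasing sequence $\lambda_i$ such that $\lambda_i-\lambda_{x(i)}$ is also strictly decreasing.

For the standard $n$-cycle, any strictly convex decreasing sequence will do. This is the case of the half space. For $x=24531\in S_5$ and $\lambda=(12,6,3,1,0)$, the differences are $(6,5,3,-2,-12)$. So an $\A^4$-bundle over the sixfold $X(x)$ is open in the flag variety of $\GL_5$.
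\end{exa}

\begin{rem}
Conversely, the open piece attached to any regular $\mu$ and generic $c$ lies over some $X(x)$ satisfying the hypothesis of Theorem \ref{thm:rat}. If $w_0\sigma$ acts as $-1$ on the coroots, the open piece is always $X(w_0)$. The theorem is thus of interest in the remaining cases, such as the split groups of types $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$.
\end{rem}

\subsection{The general linear group}

Let $G=\GL_n$ and $\mu=(\mu_1,\dots,\mu_n)$. For $w\in S_n$, the $i$-th coordinate of $\xi_w$ is
\[
\sum_{m\ge0}c^m\mu_{w^{-m}(i)} .
\]
This is the generating function of the periodic word read off by following the cycle of $w$ backwards from $i$. For generic $c$, the class of $\xi_w$ in $\Xi/W_\mu$ is equivalent to the multiset of these $n$ words.

The pieces of $\Fl$ are therefore indexed by the multisets of primitive necklaces whose letters, taken together, are $\mu_1,\dots,\mu_n$. By Theorem \ref{thm:HN}, for $c$ close to $1$ the Harder--Narasimhan slopes on a piece are the means of its necklaces. The period domain consists of the pieces in which all the necklaces have the same mean.

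\begin{exa}
For $\mu=(1,0,\dots,0)$, exactly one primitive necklace contains the letter $1$. If it has length $m$, the piece consists of the points of $\mathbb P^{n-1}$ whose rational span in $k^n$ has dimension $m$. For $m=n$ we recover the half space.
\end{exa}

\begin{exa}\label{exa:25}
Let $\mu=(3,3,-2,-2,-2)$, so that $\Fl=\mathrm{Gr}(2,5)$. There are two necklaces of mean zero. As $c\to1$, the coordinates of $\xi_w$ converge, up to a common constant, to the partial sums of the necklace. Each coordinate of $\nu_w$ is the preceding partial sum. The data are as follows.
\[
\begin{array}{c|c|c|c}
\text{necklace}&\text{partial sums}&\dim X_\xi&N_\xi\\ \hline
(3,-2,3,-2,-2)&3,1,4,2,0&6&0\\
(3,3,-2,-2,-2)&3,6,4,2,0&4&1
\end{array}
\]
In both rows $\xi_w$ is regular, so $X_\xi$ is a classical Deligne--Lusztig variety attached to a $5$-cycle. In the second row this cycle has length $4$ and is a Coxeter element.

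The period domain thus contains a six-dimensional Deligne--Lusztig variety as an open subset. The complement is the bijective image of an $\A^1$-bundle over a Coxeter variety of $\GL_5$.
\end{exa}

\end{document}
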